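# Fusion of modal logics can cost an exponential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fusion of two decidable normal modal logics is decidable, but the known general algorithms lose one exponential. It has been open whether PSPACE or EXPTIME upper bounds transfer to fusions. We prove unconditionally that neither does, and that the exponential loss is optimal. There is a PSPACE-complete logic whose fusions with itself, with K and with S5 are EXPSPACE-complete. There is an EXPTIME-complete logic for which these fusions are 2EXPTIME-complete. The logics can be chosen to have finitely many Sahlqvist axioms, or alternatively to be unimodal and transitive.

## 1. Introduction

A *logic* is a normal propositional modal logic with finitely many unary modalities. Put Sat(L) = {φ : ¬φ ∉ L}. The complexity of L means that of Sat(L), under polynomial-time many-one reductions. The *fusion* L⊗M is the least logic containing L and M, after their modalities have been renamed apart.

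### Previous results

- Fusion preserves Kripke completeness, the finite model property and decidability (Kracht and Wolter [11], Fine and Schurz [5], Wolter [17]).
- S5 is NP-complete, while S5⊗S5 is PSPACE-complete (Halpern and Moses [7]). Spaan [14] analysed this jump in general. She also proved transfer of upper bounds under additional assumptions on the components.
- The best general upper bound is due to Baader, Lutz, Sturm and Wolter [2] and Baader, Ghilardi and Tinelli [1]:

> **(UB)** If L and M are in PSPACE, then L⊗M is in EXPSPACE. If they are in EXPTIME, then L⊗M is in 2EXPTIME.

Whether PSPACE- or EXPTIME-completeness transfers to fusions was left open; see [6, Chapter 4] and [12]. The authors of [2] conjectured that an exponential increase does occur in their more general setting of abstract description systems. I know of no earlier example in which fusion leaves either class. The recent non-transfer results of [10] concern first-order modal logics.

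### New results

Call M *nondegenerate* if p → ■p ∉ M for some modality ■ of M. This holds whenever M has a frame with an edge between distinct points. Examples are K, T, K4, S4, S5 and GL.

**Theorem 1.** Let (𝒞, 𝒞⁺) be (PSPACE, EXPSPACE) or (EXPTIME, 2EXPTIME). There is a 𝒞-complete logic L, axiomatized by finitely many Sahlqvist formulas, such that L⊗M is 𝒞⁺-hard for every nondegenerate M. The fusions L⊗L, L⊗K and L⊗S5 are 𝒞⁺-complete.

By the hierarchy theorems, these fusions are not in 𝒞.

**Theorem 2.** Let (𝒞, 𝒞⁺) be (PSPACE, EXPSPACE) or, for some j ≥ 1, one of

(j-EXPTIME, (j+1)-EXPTIME), (j-NEXPTIME, (j+1)-NEXPTIME), (j-EXPSPACE, (j+1)-EXPSPACE).

There is a 𝒞-complete unimodal logic L ⊇ K4 + □□□⊥, with the polynomial-size model property, such that L⊗M is 𝒞⁺-hard for every nondegenerate M.

The same holds for (NP, NEXPTIME) under the following hypothesis.

> **(H)** For some ε > 0, some language in DTIME(2^{O(n)}) needs nondeterministic circuits of size more than 2^{εn} for all large n.

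Hypothesis (H) is a standard derandomization assumption [13]. It is used only for the pair (NP, NEXPTIME).

**Corollary 3.**

(a) Let M be a consistent unimodal logic. The operation L ↦ L⊗M preserves membership in PSPACE if and only if p → ■p ∈ M. The same holds for EXPTIME.

(b) Every class that contains NP, is closed under polynomial-time reductions, and is preserved by fusion contains ELEMENTARY.

### The idea

We adapt an idea of Toledo, Przybocki and Zohar [16] from the combination of first-order theories. They use a theory that stores a noncomputable function in its finite models. The theory is still decidable, because a model of a quantifier-free formula can be enlarged until the stored values no longer matter. A second theory prevents the enlargement and so exposes the function.

For modal fusions decidability does transfer, so we need a quantitative version. We store the answers to a hard problem in large frames. A short formula true in such a frame stays true when a suitable point is added, and in the enlarged frame the stored answer no longer matters. To prevent this, a formula must describe a table of high circuit complexity, which no short formula of L can do. In the fusion, the second modality acts as a subroutine call. A formula for the k-th table can then be used, once, to read the (k+1)-st.

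Sections 2 and 3 set up this recursion. Section 4 proves Theorem 2, which already settles the transfer question. Section 5 proves Theorem 1.

## 2. Hard tables and probes

Diamonds are primitive, and [m] = {1,…,m}. An *L-frame* is a Kripke frame validating L, and an *L-model* is a model on an L-frame. For a tuple **a** of variables and a bit string v, "**a** = v" denotes the corresponding conjunction of literals.

We will twice enlarge a model in the following way. Fix a formula ψ and a point r. Add a new point d, with a valuation and outgoing edges, whose only incoming edge from another point is a ◇-edge from r. Call d *harmless* if it satisfies no χ such that ◇χ is a subformula of ψ false at r. By induction on subformulas, adding harmless points changes no truth value of a subformula of ψ at an old point.

A *nondeterministic circuit* has gates of fan-in at most two, ordinary inputs and guess inputs. It accepts a word if some guess gives output 1. Its size is its number of nodes.

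For g : ℕ² → {0,1}, reading k-bit strings as numbers, put

G_k = { xyb : x, y ∈ {0,1}^k, b = g(x,y) } ⊆ {0,1}^{2k+1}.

Call g *ε-hard* if, for all large k, no nondeterministic circuit of size at most 2^{εk} accepts exactly G_k. The next lemma is Shannon's counting argument combined with exhaustive search, as in Kannan [8].

**Lemma 4.** There is a (3/2)-hard g for which G_k is computable in space 2^{O(k)}.

*Proof.* Put g(0,0) = 0. There are 2^{3·4^{k−1}} ways to extend g from arguments below 2^{k−1} to arguments below 2^k. There are only 2^{O(k·2^{3k/2})} circuits of size at most 2^{3k/2}. Choose the lexicographically first extension whose G_k is not the accepted set of any such circuit. One exists for all large k; otherwise extend by zeros. The search takes space 2^{O(k)}. ∎

Fix a pair (𝒞, 𝒞⁺) and this g. For (NP, NEXPTIME) only, use a different g: let g(i,j) = 1 exactly when the binary numeral of i is 1x with x in the language from (H). This g is (ε/2)-hard, and G_k is computable in time 2^{O(k)}.

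Choose a 𝒞-complete language A. Choose a 𝒞⁺-complete language B of nonempty words such that {1^{2^{|w|}}0w : w ∈ B} ∈ 𝒞. Polynomial padding of any 𝒞⁺-complete language gives such a B. Define

Q = {(k, 0v) : k ≥ 1, v ∈ G_{k+1}} ∪ {(|w|, 10w) : w ∈ B} ∪ {(1, 11w) : w ∈ A}.

These choices give the following.

> **(Q)** Membership of (k,v) in Q is a problem in 𝒞 when the input size is taken to be 2^k + |v|.

Let γ_k(**q**) be the Boolean formula ⋁_{u∈G_k} (**q** = u).

**Definition 5.** *Probes* for a logic L are formulas Θ_{k,n}(**a**, **q**, z), for k, n ≥ 1, computable in time polynomial in k+n. Here **a** has n variables, **q** has 2k+1 variables, and the variable z occurs exactly once, positively. Auxiliary variables p_1, p_2, … may also occur. We require the following for every v ∈ {0,1}^n.

- **(P1)** If (k,v) ∉ Q, then (**a** = v) ∧ Θ_{k,n}(**a**, **q**, γ_k(**q**)) ∉ Sat(L).
- **(P2)** If (k,v) ∈ Q, there is a finite L-model in which **a** = v and z → γ_k(**q**) hold everywhere, and Θ_{k,n} ∧ ¬z holds at a distinguished point.

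## 3. Probes make fusions hard

**Proposition 6.** If L has probes, then L is 𝒞-hard and L⊗M is 𝒞⁺-hard for every nondegenerate M.

Fix a modality ■, with dual ◆, such that p → ■p ∉ M. Since M may be Kripke incomplete, we use algebras. The next lemma uses Thomason's method of identifying countable atomless Boolean algebras [15].

**Lemma 7.** Let 𝔉 be a finite L-frame on W, let D ⊆ W, and let ρ : D → W∖D. There is an algebra for L⊗M with a partition of 1 into nonzero elements c_w (w ∈ W) such that:

1. the map X ↦ ⋁_{w∈X} c_w embeds the algebra 𝔉⁺ of subsets of 𝔉 into its L-reduct;
2. c_d ≤ ◆c_{ρ(d)} ∧ ■(c_d ∨ c_{ρ(d)}) for every d ∈ D.

*Proof.* Let 𝔇 be the countable Lindenbaum algebra of M, and let a be the class of p ∧ ◆¬p. Then 0 ≠ a ≤ ◆¬a. Extend ρ by the identity outside D.

Define b_w ∈ 𝔇^W as follows. Its coordinate x is the join of a, if w = x, and ¬a, if w = ρ(x); the empty join is 0. The b_w are nonzero and partition 1. An element d ∈ D is not in the range of ρ, so b_d is a at coordinate d and 0 elsewhere. At that coordinate b_{ρ(d)} is ¬a. Hence the b_w satisfy (2).

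For a countable nontrivial algebra 𝔄, let 𝔄° consist of the locally constant functions from Cantor space to 𝔄, with pointwise operations. It is countable and atomless. It contains 𝔄 as the constant functions and satisfies the same equations.

The Boolean algebra below {w} in (𝔉⁺)° and the one below b_w in (𝔇^W)° are countable and atomless, hence isomorphic. Together these isomorphisms give a Boolean isomorphism between (𝔉⁺)° and (𝔇^W)° sending {w} to b_w. Identify the two algebras along it and keep both sets of operators. ∎

*Proof of Proposition 6.* By (P1), (P2) and positivity of z,

w ∈ A if and only if Θ_{1,|w|+2}(11w, **q**, γ_1(**q**)) ∈ Sat(L).

Here bits are substituted as ⊥ and ⊤. So L is 𝒞-hard.

For the fusion, take disjoint tuples **q**^k of 2k+1 variables and define

$$
\begin{aligned}
\Phi_1&=\gamma_1(\mathbf q^1),\\
\zeta_k&=\blacklozenge\Phi_k\wedge\bigwedge_{q\in\mathbf q^k}\big((q\to\blacksquare q)\wedge(\neg q\to\blacksquare\neg q)\big),\\
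\Phi_{k+1}&=\Theta_{k,2k+4}(0\mathbf q^{k+1},\mathbf q^k,\zeta_k).
\end{aligned}
$$

For a word w of length n ≥ 1, put Ψ_w = Θ_{n,n+2}(10w, **q**^n, ζ_n). Each Φ_k occurs just once in Φ_{k+1}, so Ψ_w is computable in polynomial time. We show that w ∈ B if and only if Ψ_w ∈ Sat(L⊗M).

*Suppose w ∉ B.* We show by induction that L⊗M contains Φ_k → γ_k(**q**^k) and ζ_k → γ_k(**q**^k). The first is trivial for k = 1. Given the first for k, ζ_k implies ◆γ_k(**q**^k). The remaining conjuncts of ζ_k imply ¬γ_k(**q**^k) → ■¬γ_k(**q**^k), so the second follows. By positivity, Φ_{k+1} then implies

Θ_{k,2k+4}(0**q**^{k+1}, **q**^k, γ_k(**q**^k)).

By (P1), this excludes every value of **q**^{k+1} outside G_{k+1}, which completes the induction. The same use of positivity and (P1) gives ¬Ψ_w ∈ L⊗M.

*Suppose w ∈ B.* Form the disjoint union of the following finitely many finite L-models.

- Level 0: for each u ∈ G_1, a model in which z is false everywhere and **q**^1 = u holds at a distinguished point r_u.
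- Level k, for 1 ≤ k < n: for each u ∈ G_{k+1}, the model from (P2) for (k, 0u), with distinguished point r_u. Rename its variables as in Φ_{k+1}.
- Level n: the model from (P2) for (n, 10w), with distinguished point r. Rename its variables as in Ψ_w.

Let D be the set of points where z holds. It contains no distinguished point. If d ∈ D has level k, then **q**^k has a value u ∈ G_k at d; put ρ(d) = r_u. The points d and ρ(d) agree on **q**^k. Apply Lemma 7 and transfer the valuation along the embedding.

We claim that c_{r_u} ≤ Φ_k for all k ≤ n and u ∈ G_k. This is clear for k = 1. Assume it for k. By Lemma 7(2), c_d ≤ ζ_k for every d ∈ D of level k. At each distinguished point of level k, the relevant probe is true when z denotes the set of these d. By Lemma 7(1) and positivity, the corresponding element c lies below that probe with ζ_k substituted for z.

For k < n this is the claim for k+1. For k = n it gives 0 ≠ c_r ≤ Ψ_w. ∎

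## 4. A unimodal logic: proof of Theorem 2

### 4.1 The frames

A *pyramid* is a finite frame consisting of a root, middle points and at least two leaves, such that:

- the root sees exactly all the other points;
- each middle point d sees exactly a nonempty set S_d of leaves;
- leaves see nothing;
- every two-element set of leaves is S_d for some d.

A *flaw* is a pair of sets S, S′ with |S| = |S′| ≥ 3 and |S △ S′| = 2. A pyramid is *flawed* if two of its sets S_d form a flaw.

For k, n ≥ 1, put ℓ = 4k+1 and m = 10(k+n)² + k. The number m determines k and n. For u = xb, with x ∈ {0,1}^{2k} and b a bit, write xxb = c_1…c_ℓ and put

code(u) = {2i − 1 + c_i : i ∈ [ℓ]}.

For v ∈ {0,1}^n, let 𝒮(k,v) consist of the following subsets of [m]:

- all two-element sets;
- the sets code(u) for u ∈ G_k;
- the *tags* [ℓ + 2i + v_i] for i ∈ [n].

This family contains no flaw. Indeed, the tags have distinct sizes, all larger than ℓ. The codes have size ℓ. Distinct members of G_k have distinct parts x, so their codes differ in at least four elements.

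Let P(k,v) be the pyramid with leaves [m] and one middle point for each member of 𝒮(k,v). Define **L to be the logic of all flawed pyramids together with all P(k,v) for (k,v) ∈ Q.** It contains K4 and □□□⊥.

### 4.2 Probes

Put e_j = ◇(□⊥ ∧ p_j). For S ⊆ [m], put E_S = ⋀_{j∈S} e_j ∧ ⋀_{j∈[m]∖S} ¬e_j. Let c_1,…,c_ℓ now be the list of variables q_1,…,q_{2k}, q_1,…,q_{2k}, q_{2k+1}, and put

Code(**q**) = ⋀_{i≤ℓ} ((e_{2i−1} ↔ ¬c_i) ∧ (e_{2i} ↔ c_i)) ∧ ⋀_{2ℓ<j≤m} ¬e_j.

Let Θ_{k,n} be the conjunction of:

1. ◇◇⊤ ∧ ⋀_{j≤m} e_j ∧ □(□⊥ → exactly one of p_1,…,p_m);
2. ⋀_{i≤n} ((a_i → □a_i) ∧ (¬a_i → □¬a_i));
3. □(◇⊤ → ⋁_{|S|=2} E_S ∨ ⋁_{i≤n}(¬a_i ∧ E_{[ℓ+2i]}) ∨ ⋁_{i≤n}(a_i ∧ E_{[ℓ+2i+1]}) ∨ (Code(**q**) ∧ z)).

For (P2), use P(k,v) with its root distinguished. Make p_j true just at leaf j, and **a** = v true everywhere. At the middle point for code(u), make z and **q** = u true. Make z false elsewhere.

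For (P1), suppose (**a** = v) ∧ Θ_{k,n}(**a**, **q**, γ_k(**q**)) holds at a point of one of the defining pyramids. By (1), this point is the root, and the p_j define a map σ from the leaves onto [m]. By (2) and (3), σ(S_d) ∈ 𝒮(k,v) for every middle point d.

Every pair of leaves is some S_d, and 𝒮(k,v) contains no singleton. Hence σ is a bijection. It would carry a flaw to a flaw, so the pyramid is some P(k′,v′) with (k′,v′) ∈ Q. Counting leaves gives k′ = k and |v′| = n. Comparing the sizes of the tags gives v′ = v. Thus (k,v) ∈ Q.

### 4.3 Small models

We have φ ∈ Sat(L) exactly when ψ = φ ∨ ◇φ is satisfiable at the root of a defining pyramid. Let s be the length of ψ.

**Lemma 8.** If φ ∈ Sat(L), then ψ is satisfiable at the root of either a flawed pyramid with O(s⁴) points, or some P(k,v) with (k,v) ∈ Q and 2^k + |v| ≤ s^{O(1)}.

*Proof.* First suppose ψ holds at the root of a flawed pyramid. Keep the following points, in this order:

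- the root, and a witness for each diamond subformula true there;
- two middle points forming a flaw, the two leaves in their symmetric difference, and two leaves in their intersection;
- for each middle point kept so far, one successor, and a witness for each diamond subformula true there;
- for each pair of kept leaves, a middle point seeing exactly that pair.

The result is a flawed pyramid with O(s⁴) points. Every kept point retains its diamond witnesses, so truth of the subformulas of ψ is preserved.

Now suppose ψ holds at the root of P(k,v), with (k,v) ∈ Q, and is not satisfiable at the root of any flawed pyramid. Then no flaw can be created by adding harmless middle points.

We first bound |v|. If |v| ≥ s, the largest tag S has more than s+4 elements. Choose at most s diamond witnesses for its middle point, and two further elements i, j ∈ S. Add points seeing S∖{i} and S∖{j}, with the valuation of that middle point. They satisfy the same subformulas as it does, so they are harmless. They also form a flaw. Hence |v| < s.

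To bound k, let U be the set of u ∈ {0,1}^{2k+1} for which a new middle point seeing code(u) is harmless under some valuation. The existing points show that G_k ⊆ U. If xb ∈ U∖G_k, then x(1−b) ∈ G_k, and the two codes form a flaw. Hence U = G_k.

But U is accepted by a nondeterministic circuit of size O(sk). The circuit guesses the valuation at the new point, evaluates the subformulas there, and checks harmlessness. Truth values at the leaves are fixed, so each diamond subformula is a disjunction of O(k) literals in the input u. Hardness of g now gives 2^k ≤ s^{O(1)}. ∎

Both kinds of model have polynomial size. To decide Sat(L), guess either a small flawed model, or a small pair (k,v) and a valuation on P(k,v). In the second case compute G_k and check that (k,v) ∈ Q. Then evaluate ψ. By (Q), this puts Sat(L) in 𝒞. Proposition 6 completes the proof of Theorem 2. ∎

## 5. Finitely many axioms: proof of Theorem 1

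Now 𝒞 is PSPACE or EXPTIME, and g is (3/2)-hard. The axioms will describe a machine that writes out the table g and then decides a query. A frame may abandon the computation as soon as it contains both values for one table entry.

### 5.1 The machine

A *token machine* is a deterministic machine with finite control, three stacks and two registers. Each register holds a *token*, an object with no internal structure. Each stack cell holds a token and a letter from a finite alphabet. Each state carries one of the following instructions.

- **pop** from stack i. If the stack is empty, halt. Otherwise remove its top cell, put that cell's token in register 1, and branch on its letter.
- **push** on stack i a cell with a specified letter and the token in register 1.
- **copy** register 1 to register 2.
- **new**: put a fresh token in register 1.
- **post**(b), where b ∈ {0, 1, +}: announce the *fact* (b,t,t′), where t and t′ are the contents of registers 1 and 2.
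- **halt** or **reject**.

For b ∈ {0,1}, the facts (b,t,t′) and (1−b,t,t′) are *opposite*.

We fix one such machine. Stacks 1 and 2 simulate a Turing tape, with the head on the top of stack 2. Each tape operation is a pop immediately followed by a push, so each tape cell keeps its token. The machine works in a region between markers ⊢ and ⊣, which has a work track and an input track. The input track holds 1^k0v followed by blanks, where k, |v| ≥ 1. Number the cells from 0, starting at ⊢, and let t_x be the token of cell x.

The main program has two parts.

1. For j = 1,…,k, perform *audit j*: post (g(x,y), t_x, t_y) for all x, y < 2^j.
2. Decide whether (k,v) ∈ Q. Halt if so, and reject otherwise.

By Lemma 4, polynomially many cells in k + |v| + 2^j suffice through audit j. By (Q), polynomially many cells in 2^k + |v| suffice for the whole program.

For PSPACE, stack 3 is never used. For EXPTIME, part 2 uses Cook's simulation of exponential time by polynomial space and a pushdown store [4]. It computes each entry of the computation table recursively from the three entries above it. The recursion is kept on stack 3, above a newly pushed marker.

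Whenever the program needs the cell marked ⊣, it executes the fixed routine *extend*. This routine turns that cell into a blank and inserts after it a new ⊣ with a fresh token. It then posts (+, new token, old token) and enters the state *restart*.

From *restart*, the machine moves left to the nearest ⊢. It then sweeps right to the nearest ⊣, erasing the work track and checking the format of the region. If the format is wrong, it halts. Otherwise it returns to ⊢ and begins the main program afresh.

Outside *extend*, the instruction **new** is not used, and a push on stack 1 or 2 is entered only from its matching pop.

A formula can start the machine in any configuration, so we need a bound for arbitrary starts. Below, only audits that follow a *restart* count as audits.

**Lemma 9.** There is a polynomial π with the following property. Start in any configuration with at most n cells, and let j ≥ 1. Up to the end of the first complete audit j, or throughout the run if there is none, the tape length and the number of tokens created are at most π(n + 2^j). Every post in a complete audit j occurs after at least 2^j steps.

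*Proof.* Before the first *restart*, only boundedly many tape cells and tokens are added. Unless the machine then halts, it finds an input with k + |v| ≤ n + O(1). It runs the main program repeatedly on this input, with one more cell and one more token each time.

If k ≥ j, polynomially many cells in n + 2^j suffice to complete audit j. If k < j, they suffice to complete the whole program. Finally, a complete audit j needs a region of at least 2^j cells, and the preceding sweep has crossed that region. ∎

### 5.2 The logic

We use finitely many *labels*: the states, the letters, *nil*, *token*, *hub*, and the fact labels f_0, f_1, f_+. Formally, a label c abbreviates ⟨c⟩⊤ for a modality with the axiom ⟨c⟩p → p.

There is one further modality ◇, and there are *pointer* modalities h, r_1, r_2, st_1, st_2, st_3, nx, tk and tl. Each pointer α has the axiom ⟨α⟩p → [α]p, so it is a partial function. We impose three groups of frame conditions.

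**(F1) Sorts.** Each point has exactly one label. Apart from label loops, the only edges are these.

- A state point has h to a hub, r_1 and r_2 to tokens, and each st_i to a letter or nil point. It may have nx to a state point.
- A letter point has tk to a token, and tl to a letter or nil point.
- A fact point has r_1 and r_2 to tokens.
- A hub may have ◇-edges to fact points.

Thus a state point describes a configuration, possibly with infinite stacks. A fact is *present* at a hub if the hub sees a fact point describing it.

**(F2) Steps.** No point carries a rejecting state. The pointer nx is undefined at halting configurations, which include pops from empty stacks. It is defined at every other state point, except possibly at post(0) and post(1). When defined, it preserves h and performs the instruction. For **new**, the next value of r_1 may be any token point.

**(F3) Facts.** A fact posted at a state point is present at its hub. If nx is undefined at post(0) or post(1), the opposite fact is also present.

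Conditions (F1) and (F2) consist of finitely many variable-free statements and equations between pointer paths. Reading paths from left to right, the equations are:

- pop from stack i: nx·st_i = st_i·tl and nx·r_1 = st_i·tk;
- push on stack i: nx·st_i·tl = st_i and nx·st_i·tk = r_1;
- copy: nx·r_2 = r_1;
- nx·α = α for each α among h, r_1, r_2, st_1, st_2, st_3 that the instruction does not change.

An equation α = β is required at state κ whenever both paths exist. It is expressed by κ ∧ ⟨α⟩p → [β]p.

For (F3), put Fact_b = ⟨h⟩◇(f_b ∧ ⟨r_1⟩p ∧ ⟨r_2⟩p′). For each state κ with instruction post(b), take the axiom

κ ∧ ⟨r_1⟩p ∧ ⟨r_2⟩p′ → Fact_b.

If b ∈ {0,1}, also take

κ ∧ [nx]⊥ ∧ ⟨r_1⟩p ∧ ⟨r_2⟩p′ → Fact_{1−b}.

Let **L be the logic with these finitely many axioms.** They are Sahlqvist formulas, counting variable-free formulas as such. By Sahlqvist's completeness theorem [3], L is complete for the frames just described.

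We record two consequences of the definitions.

*From frames to runs.* Let w_0, w_1, … be the nx-chain from a state point. Let C_0 be a configuration with the same state and pairwise distinct tokens, whose stacks spell top segments of the stacks at w_0. By (F2), its run C_0, C_1, … follows the chain for as long as both continue. This gives a map f from the configurations, stack cells and tokens of that part of the run to points of the frame. It sends C_i to w_i, and a newly created cell or token to the corresponding point at the next step of the chain.

*From runs to frames.* Let R be a finite or infinite initial part of a run. Let F be a finite list of facts, which may mention additional tokens. The frame 𝔉(R,F) has one point for each step of R, each initial or pushed stack cell, each token and each entry of F. It also has one hub, and one nil point for each stack. Labels and pointers are the evident ones, and the hub sees all fact points.

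Call a configuration *final* if it halts or posts a fact whose opposite is in F. Then 𝔉(R,F) is an L-frame provided that:

> **(∗)** No configuration of R rejects, every fact posted in R is in F, and the last configuration of R, if there is one, is final.

### 5.3 Probes

The *standard start* for (k,v) has state *restart*, the word ⊢1^k0v⊣ on stack 2 with ⊢ on top, and the other stacks empty. Let n = |v|. Its run terminates and uses fewer than 2^K tape cells, where K = c(k+n) for a fixed integer c ≥ 1.

Read the values of p_1,…,p_K at a token point as its *number*. Let Θ_{k,n} say the following.

1. The current point describes the standard start for (k,**a**), and the token in its i-th cell has number i.
2. At every f_+ point seen by the hub, the number of r_1 is one more than the number of r_2.
3. At every f_0 or f_1 point seen by the hub, z holds and **q** spells xyb. Here x and y are the k lowest bits of the numbers of r_1 and r_2, and f_b is the label.

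Statement (1) uses pointer paths of length O(k+n). Statements (2) and (3) have the form ⟨h⟩□χ, where χ is a polynomial-size Boolean combination of labels, variables and the formulas ⟨r_i⟩p_j. The variable z occurs once, positively.

For (P2), take 𝔉(R,F), where R is the whole standard run and F lists its posted facts. Distinguish the first configuration. Give t_x the number x, and make **a** = v true everywhere. Make z true exactly at the f_0 and f_1 points, and give **q** the value required by (3) there. These values lie in G_k.

For (P1), suppose (**a** = v) ∧ Θ_{k,n}(**a**, **q**, γ_k(**q**)) holds at a point w_0 of an L-model. The nx-chain from w_0 follows the standard run. By (1), (2) and (F3), inductively f(t_x) has number x.

Each fact posted in an audit is (g(x,y), t_x, t_y) with x, y < 2^k. By (3), the opposite of its image under f is absent. So the chain cannot end before the run does. Since no point carries a rejecting state, (k,v) ∈ Q.

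### 5.4 The upper bound

**Lemma 10.** Sat(L) ∈ 𝒞.

*Proof.* Given φ, put

ψ = φ ∨ ⟨r_1⟩φ ∨ ⟨st_1⟩φ ∨ ⟨h⟩φ ∨ ⟨h⟩◇φ.

Then φ ∈ Sat(L) if and only if ψ holds at a state point of some L-model. Indeed, a point of any other sort can be attached below a new halting state point along one of these paths. Let s be the length of ψ.

Suppose ψ holds at the state point w_0. We construct a model with a short description.

*Step 1: add all harmless facts.* For each fact over the token points of the model, add a harmless fact point describing it below the hub of w_0, if some valuation permits this. The frame is still an L-frame, and ψ still holds at w_0. A fact is now present exactly when it can be added harmlessly.

*Step 2: truncate the stacks.* Form C_0 from w_0 by keeping the top s+1 cells of each stack, or all of them if there are fewer, and making all tokens distinct. Let R be the part of its run that follows the chain from w_0, and let f be the associated map. The run can end before the chain only after all s+1 kept cells of a truncated stack have been popped.

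*Step 3: stop at a conflict.* Choose j with 2^j = Θ(s²), with a sufficiently large constant. In particular, 2^j > s. Suppose R contains a complete audit j, and consider the first one. Let U be the set of words xyb, with x, y ∈ {0,1}^j and b a bit, such that (b, f(t_x), f(t_y)) is present. By (F3), G_j ⊆ U.

The set U is accepted by a nondeterministic circuit of size O(s·2^j). Using fixed tables with 2^j rows, the circuit looks up the truth values of all subformulas of ψ at f(t_x) and f(t_y). It then guesses a valuation for a fact point with label f_b, evaluates the subformulas there, and checks harmlessness. (The truth values play the role of adjacency labels [9].)

By the choice of j, this size is below 2^{3j/2}, and hardness gives U ≠ G_j. So the audit posts a fact whose image has its opposite present. End R at that post. By Lemma 9, it has index greater than s.

If R contains no complete audit j, leave R unchanged. In either case, Lemma 9 bounds the tape length and the number of tokens in R by a fixed polynomial N(s).

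*Step 4: rebuild the model.* Put into F every fact over the tokens of R whose image is present. Extend f by sending each such entry to a corresponding fact point. For each subformula ◇χ true at the hub, also put into F a copy of a witness, with copies of its two tokens. Then F has polynomial size.

Condition (∗) holds. Its first two parts follow from (F2) and (F3). If R has a last configuration, then that configuration halts, or was chosen in Step 3, or corresponds to the end of the chain. In each case it is final.

Extend f to the hub, the copied points and the bottoms of untruncated stacks. Pull back the valuation along f. The bottoms of truncated stacks get any valuation. They are at distance more than s from C_0, because each edge passes at most one kept cell.

At points of distance less than s from C_0, the map f preserves labels and pointers, including whether nx is defined. Every successor of the new hub maps to a successor of the old hub, and all required witnesses have been copied. Induction on subformulas therefore shows that f preserves the truth of subformulas of modal depth at most s−i at distance at most i. Thus ψ holds at C_0 in 𝔉(R,F).

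Finally, end R at its first final configuration of index greater than s, if there is one. This preserves both (∗) and the truth of ψ.

*The algorithm.* Reserve N(s) token names, to be used in order by **new**. Guess C_0, F, a number μ ≤ s+1 such that the run reaches C_μ, and a valuation on 𝔉(C_0…C_μ, F). All of this has polynomial size. Check that ψ holds at C_0.

If μ ≤ s, check (∗) directly for C_0…C_μ. If μ = s+1, consider the run up to its first final configuration of index greater than s, or the whole run if there is none. Check that it never rejects, never posts a fact outside F, and never exceeds the bound N(s) on tape length or tokens.

A successful guess gives an L-model of ψ, since configurations after C_{s+1} cannot affect its truth at C_0. Steps 1–4 show that a successful guess exists whenever φ ∈ Sat(L).

The last check is a non-reachability problem. If stack 3 is unused, configurations have polynomial size, so the check takes polynomial space. Otherwise it concerns a pushdown system with exponentially many control states and polynomially many stack symbols. Control-state reachability in a pushdown system is decidable in time polynomial in its size, since it reduces to emptiness of a context-free language. So the check then takes exponential time.

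Trying all guesses stays within PSPACE or EXPTIME, respectively. ∎

Lemma 10 and Proposition 6 show that L is 𝒞-complete and that L⊗M is 𝒞⁺-hard for every nondegenerate M. The logics L, K and S5 are nondegenerate and lie in 𝒞. So (UB) gives the completeness assertions of Theorem 1. ∎

## 6. Proof of Corollary 3

(a) If p → ■p ∉ M, apply Theorem 1 and the hierarchy theorems.

Suppose p → ■p ∈ M. Then M contains ■χ ↔ (χ ∨ ■⊥) for every χ. Let δ be ⊤ if ■⊥ ∈ M, let it be ⊥ if ¬■⊥ ∈ M, and let it be a fresh variable otherwise. Obtain φ′ from φ by replacing each ■χ by χ ∨ δ, and dually for ◆. We show that φ ↦ φ′ reduces Sat(L⊗M) to Sat(L).

If ¬φ′ ∈ L, then replacing δ by ■⊥ gives ¬φ ∈ L⊗M.

Conversely, let φ′ be nonzero in an algebra for L, and define ■a = a ∨ δ there. The resulting ■-algebra is a subdirect product of two-element algebras. Each factor is the algebra of a reflexive point (where δ = 0) or of an irreflexive point (where δ = 1).

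Every point of the canonical frame of M sees at most itself. Hence the reflexive point validates M unless ■⊥ ∈ M, and the irreflexive point validates M unless ¬■⊥ ∈ M. By the choice of δ, all the factors validate M. So φ ∈ Sat(L⊗M).

(b) Such a class contains Sat(S5), hence Sat(S5⊗S5), hence PSPACE by [7]. By Theorem 2 with M = S5, it contains EXPSPACE and then, inductively, every j-EXPSPACE. ∎

**Questions left open.** We have not obtained a counterexample that is both unimodal and finitely axiomatizable. We also do not know whether (H) can be removed from the NP case of Theorem 2.

## References

1. F. Baader, S. Ghilardi, C. Tinelli. A new combination procedure for the word problem that generalizes fusion decidability results in modal logics. *Information and Computation* 204 (2006), 1413–1452.
2. F. Baader, C. Lutz, H. Sturm, F. Wolter. Fusions of description logics and abstract description systems. *Journal of Artificial Intelligence Research* 16 (2002), 1–58.
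3. P. Blackburn, M. de Rijke, Y. Venema. *Modal Logic*. Cambridge University Press, 2001.
4. S. A. Cook. Characterizations of pushdown machines in terms of time-bounded computers. *Journal of the ACM* 18 (1971), 4–18.
5. K. Fine, G. Schurz. Transfer theorems for multimodal logics. In *Logic and Reality*, Oxford University Press, 1996.
6. D. Gabbay, A. Kurucz, F. Wolter, M. Zakharyaschev. *Many-Dimensional Modal Logics: Theory and Applications*. Elsevier, 2003.
7. J. Y. Halpern, Y. Moses. A guide to completeness and complexity for modal logics of knowledge and belief. *Artificial Intelligence* 54 (1992), 319–379.
8. R. Kannan. Circuit-size lower bounds and non-reducibility to sparse sets. *Information and Control* 55 (1982), 40–56.
9. S. Kannan, M. Naor, S. Rudich. Implicit representation of graphs. *SIAM Journal on Discrete Mathematics* 5 (1992), 596–603.
10. R. Kontchakov, D. Shkatov, F. Wolter. Fusions of one-variable first-order modal logics. arXiv:2603.04512, 2026.
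11. M. Kracht, F. Wolter. Properties of independently axiomatizable bimodal logics. *Journal of Symbolic Logic* 56 (1991), 1469–1485.
12. A. Kurucz. Combining modal logics. In *Handbook of Modal Logic*, Elsevier, 2007, 869–924.
13. P. B. Miltersen, N. V. Vinodchandran. Derandomizing Arthur–Merlin games using hitting sets. *Computational Complexity* 14 (2005), 256–279.
14. E. Spaan. *Complexity of Modal Logics*. PhD thesis, University of Amsterdam, 1993. See also E. Hemaspaandra, Complexity transfer for modal logic, LICS 1994, 164–173.
15. S. K. Thomason. Independent propositional modal logics. *Studia Logica* 39 (1980), 143–144.
16. G. V. Toledo, B. Przybocki, Y. Zohar. Being polite is not enough (and other limits of theory combination). CADE-30, 2025.
17. F. Wolter. Fusions of modal logics revisited. In *Advances in Modal Logic 1*, CSLI, 1998, 361–379.
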